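\documentclass[a4paper,12pt,DIV=14,parskip=half-,abstract=true]{scrartcl}
\usepackage{amsmath,amsfonts,amsthm,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\Ly}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\title{A Short Proof of Brakke Regularity for the Allen--Cahn Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the regularity theorem of Nguyen and Wang for the
parabolic Allen--Cahn equation: a transition layer of almost unit density
consists of $C^{2,\theta}$ graphs, with bounds independent of $\e$. There is no
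excess decay or improvement of flatness. One explicit test function and the heat
kernel classify the ancient solutions of unit density, and a blow-up argument
does the rest. We also show by an example that the density hypothesis in the
original statement has to be corrected.
\end{abstract}

\tableofcontents

\section{Introduction}

We consider the parabolic Allen--Cahn equation with the standard potential,
\begin{align}\label{AC}
\partial_tu=\Delta u-\frac{W'(u)}{\e^2},\qquad W(u)=\frac{(1-u^2)^2}{2},
\end{align}
on open subsets of $\R^{n+1}\times\R$. Its energy density, energy measure and
discrepancy are
\begin{align*}
\E=\frac{\e|\nabla u|^2}{2}+\frac{W(u)}{\e},\qquad d\mu_t=\E(\cdot,t)\,dx,\qquad
\xi=\frac{\e|\nabla u|^2}{2}-\frac{W(u)}{\e}.
\end{align*}
The planar solution $\tanh(x_{n+1}/\e)$ has energy $\alpha=\frac43$ per unit
area. For solutions with $\xi\le0$, Ilmanen \cite{Ilmanen} proved that the
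measures $\mu_t$ subconverge as $\e\to0$ to a mean curvature flow in the sense of
Brakke \cite{Brakke}. Tonegawa \cite{Tonegawa} showed that the density of the
limit is an integer multiple of $\alpha$.

Convergence of measures says little about individual level sets. For stationary
solutions, estimates on level sets that are uniform in $\e$ are due to
Caffarelli--C\'ordoba \cite{CC}, Savin \cite{Savin}, K.~Wang \cite{Wang},
Wang--Wei \cite{WangWei} and Chodosh--Mantoulidis \cite{CM}. For the flow, the
analogue of Brakke's regularity theorem is due to Nguyen and S.~Wang
\cite[Theorem 1.1]{NW}. We prove it in the following form. Here
$P_R=B_R^{n+1}\times(-R^2,R^2)$, $\hat P_R=B^n_R\times(-R^2,R^2)$, $\omega_n$ is
the volume of $B_1^n$, H\"older norms are parabolic, and
\begin{align*}
\Phi_{X_0}(x,t)=\big(4\pi(t_0-t)\big)^{-n/2}e^{-\frac{|x-x_0|^2}{4(t_0-t)}},
\qquad X_0=(x_0,t_0),\quad t<t_0 .
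\end{align*}

\begin{theorem}\label{Main}
Given $b,\theta\in(0,1)$, there are $\e_0,\tau_0,R_0>0$, depending only on
$n,b,\theta$, with the following property. Let $u$ solve \eqref{AC} in $P_R$, with
$R\ge R_0$, $\e\le\e_0$, $\xi\le0$ and $|u(0,0)|\le1-b$. Suppose that $u$ has
almost unit density in one of the following two senses: either
\begin{align}\label{Gauss}
\int_{B_{r/\tau_0}}\Phi_{0}\,d\mu_{-r^2}\le(1+\tau_0)\alpha
\qquad\text{for some }r\in[\tau_0^{-1},\tau_0R],
\end{align}
or
\begin{align}\label{Area}
\int_{-R^2}^0\mu_t(B_R)\,dt\le(1+\tau_0)\alpha\omega_nR^{n+2}
\quad\text{and}\quad
\int_{-R^2}^0\int_{B_R}x_{n+1}^2\,d\mu_t\,dt\le\tau_0R^{n+4}.
\end{align}
Then, after a rotation, the following holds for all $|s|\le1-b$. The gradient
$\nabla u$ does not vanish on $\{u=s\}\cap P_1$, and $\{u=s\}$ coincides in $P_1$
with a graph $x_{n+1}=h^s(x_1,\dots,x_n,t)$ satisfying
\begin{align*}
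\|h^s\|_{C^{2,\theta}(\hat P_1)}\le1 .
\end{align*}
\end{theorem}

\begin{remark}\label{Hypothesis}
The conclusion is that of \cite[Theorem 1.1]{NW}, but the density hypothesis
printed there is only
\begin{align}\label{Printed}
\frac12R^{-n-2}\int_{-R^2}^{R^2}\mu_t(B_R)\,dt\le(1+\tau_0)\alpha\omega_n .
\end{align}
\emph{Under \eqref{Printed} alone the statement is false.} Two parallel layers
that annihilate at time $0$ have average density one; we give the details in
Proposition \ref{Example}. What the argument of \cite{NW} uses is that the energy
measures are close to a static plane of multiplicity one (see Theorem 3.1 and
Section 7.1 there), and this implies \eqref{Area}. Condition \eqref{Area} is of
the type used by Brakke, and \eqref{Gauss} is of the type used by White
\cite{White}. The latter needs no flatness assumption, and it holds whenever the
entropy is at most $(1+\tau_0)\alpha$.
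\end{remark}

The proof in \cite{NW} follows \cite{KT} and \cite{Wang}. It passes through
Caccioppoli and energy inequalities, Lipschitz and caloric approximation, excess
decay and the sliding method, and arrives at Lipschitz level sets. The
$C^{2,\theta}$ estimate then comes from a Lyapunov--Schmidt reduction in a second
paper \cite{NW2}. We know of no other proof. The recent work \cite{WangWang}
quotes these two papers, and the short proof of Brakke's theorem in \cite{DGS}
concerns sharp interfaces.

We use none of these steps, and no varifolds. Apart from the maximum principle
and interior estimates for linear parabolic equations, the proof of Theorem
\ref{Main} quotes only Huisken's monotonicity formula for smooth flows. Its main
ingredient is a direct proof of the following rigidity theorem.

\begin{theorem}\label{Rigidity}
Let $u:\R^{n+1}\times(-\infty,t_*)\to(-1,1)$, where $t_*\le\infty$, solve
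\eqref{AC} with $\xi\le0$. Suppose that $\int\Phi_{(x_0,t_0)}\,d\mu_t\le\alpha$
for all $x_0$ and all $t<t_0<t_*$. Then
$u=\tanh\big(\frac{a\cdot x+c}{\e}\big)$ for some unit vector $a$ and some
$c\in\R$.
\end{theorem}

\begin{remark}
The statement of Theorem \ref{Rigidity} is the unit density case of the gap
theorems in \cite{Wang,NW,WangWang}, here for ancient solutions. The points we
believe to be new are the potential estimate behind it (Proposition
\ref{Potential}) and the choice \eqref{DefA} of the quantity to be blown up.

Several ideas are borrowed. The distance type function $z$ is classical
\cite{ESS,Ilmanen,Wang}. The test function in Proposition \ref{Potential}
imitates Tanaka's formula for Brownian local time. The last step in the proof of
Theorem \ref{Rigidity} is a Busemann function argument, as in \cite{CG}. Gazoulis
\cite[Section 4.1]{Gazoulis} uses such an argument, under different hypotheses, to
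confine the nodal set of a stationary solution to a half-space. His Section 5.1
contains the elliptic forms of the equations for $q$ and $\rho q$ below. The
blow-up scheme is White's \cite{White}, and it was combined with rigidity theorems
for the Allen--Cahn equation in \cite{CM,NW2}. An-Lacroix and Tashiro \cite{AT}
also treat level sets as mean curvature flows with a forcing term controlled by
the discrepancy, and apply Schauder estimates; see also \cite{An}.
\end{remark}

Section \ref{sec_prelim} collects the equations satisfied by $z$. In section
\ref{sec_mono} we transfer the density hypothesis to all nearby points and smaller
scales. Theorem \ref{Rigidity} is proved in section \ref{sec_rigidity} and Theorem
\ref{Main} in section \ref{sec_reg}. The appendix contains the example mentioned
in Remark \ref{Hypothesis}.

\section{Preliminaries and notations}\label{sec_prelim}

We write $N=n+1$, $x=(\hat x,x_N)$, $X=(x,t)$, $\|X\|=\max\{|x|,\sqrt{|t|}\}$,
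$P_r(X)=X+P_r$ and $\Box=\partial_t-\Delta$. From now on a \emph{solution} is a
smooth solution of \eqref{AC} with $\xi\le0$. For $Y=(y,t)$ put
$\sigma Y=(\sigma y,\sigma^2t)$. The \emph{rescaling of $u$ by $\sigma$ at $X$} is
$Y\mapsto u(X+\sigma Y)$. It is a solution with parameter $\e/\sigma$, and the
integrals $\int\Phi\,d\mu_t$ are invariant under rescaling.

Where $|u|<1$ we define
\begin{align*}
z=\e\tanh^{-1}u,\qquad \rho=1-u^2,\qquad q=1-|\nabla z|^2 .
\end{align*}
Then $\E=\e^{-1}\rho^2(1-\frac q2)$ and $\xi=-\frac1{2\e}\rho^2q$. Thus $\xi\le0$
means that $z$ is $1$-Lipschitz in space, or $0\le q\le1$. The \emph{tilt} with
respect to a unit vector $a$ is
\begin{align}\label{Tilt}
T_a=\rho-\e\,a\cdot\nabla u=\frac\rho2\big(|\nabla z-a|^2+q\big)\in[0,2].
\end{align}

Let $\e=1$ for the rest of this section, and put $L=\Box+4u\nabla z\cdot\nabla$.
Equation \eqref{AC} becomes
\begin{align}\label{eqz}
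\Box z=2uq ,
\end{align}
and differentiation gives
\begin{align}\label{eqq}
L\nabla z=2\rho q\nabla z,\qquad Lq+4\rho|\nabla z|^2q=2|\nabla^2z|^2 .
\end{align}
We have $\Box\rho=-4u^2\rho+2\rho^2|\nabla z|^2$ and
$\Box(\rho f)=\rho Lf+f\Box\rho$ for every function $f$. Taking $f=q$ and
$f=1-a\cdot\nabla z$, we obtain
\begin{align}
\Box(\rho q)+\big(4u^2+2\rho|\nabla z|^2\big)\rho q&=2\rho|\nabla^2z|^2,\label{eqp}\\
\Box T_a+(6u^2-2)T_a&=-2\rho^2q\le0.\label{eqT}
\end{align}

\begin{lemma}\label{Interior}
Let $M\ge1$, and let $u$ be a solution in $P_{2M}$ with $\e=1$ and $|u(0,0)|<1$.
The following hold for every $j$, with $C=C(n,j,M)$.
\begin{enumerate}[(i)]
\item $|u|<1$ in $P_{2M}$, and $\|z-z(0,0)\|_{C^j(P_M)}\le C$.
\item If $|\nabla z-a|^2+q\le\kappa^2$ in $P_{2M}$ for a unit vector $a$, then
$\|\nabla z-a\|_{C^j(P_M)}\le C\kappa$ and $\|q\|_{C^j(P_M)}\le C\kappa^2$.
\end{enumerate}
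\end{lemma}

\begin{proof}
(i) Since $|\nabla u|\le|1-u^2|$, Gronwall's inequality shows that $u$ is constant
on any time slice where it takes the value $\pm1$. So $|u|<1$ on $B_{2M}\times I$,
where $I$ is the largest interval about $0$ on which $|u(0,\cdot)|<1$. There
$|\nabla z|\le1$ and $|\Box z|\le2$, so the average of $z(\cdot,t)$ against a
fixed bump function has bounded time derivative. Hence $|z-z(0,0)|\le C$, and $I$
is the whole time interval. Interior $L^p$ and Schauder estimates for \eqref{eqz}
now bound all derivatives of $z$ in $P_{3M/2}$.

(ii) As $q=-(\nabla z+a)\cdot(\nabla z-a)$, the first equation in \eqref{eqq} is a
homogeneous linear system for $\nabla z-a$, with principal part $\Box$ and with
coefficients controlled by (i). This gives the first bound, in $P_{5M/4}$. The
second equation in \eqref{eqq} is then a linear equation for $q$ whose right hand
side is $O(\kappa^2)$ in every $C^j$. This gives the second bound.
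\end{proof}

\section{Huisken's monotonicity and the density hypothesis}\label{sec_mono}

The stress-energy tensor $S=\E I-\e\nabla u\otimes\nabla u$ satisfies
$0\le S\le\E I$, because $\xi\le0$. By \eqref{AC},
\begin{align}\label{Stress}
\partial_t\E=\dv(\e u_t\nabla u)-\e u_t^2,\qquad \dv S=-\e u_t\nabla u .
\end{align}

\subsection{Local monotonicity formula}

The following is Ilmanen's version \cite{Ilmanen} of Huisken's formula, localised
with the cutoff of Brakke and Ecker \cite{Ecker}.

\begin{lemma}\label{Mono}
Let $\chi=\big(1-D^{-2}(|x-x_0|^2+2N(t-t_0))\big)_+^3$, where $D>0$. Then
$\int\chi\Phi_{X_0}\,d\mu_t$ is non-increasing in $t<t_0$, as long as
$\chi(\cdot,t)$ is compactly supported in the domain of the solution.
\end{lemma}

\begin{proof}
Write $\nabla(\chi\Phi)=2\chi\nabla\Phi+(\Phi\nabla\chi-\chi\nabla\Phi)$ and
integrate by parts using \eqref{Stress}. This gives
\begin{align*}
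\frac{d}{dt}\int\chi\Phi\,d\mu_t
&=\int\Phi\big(\chi_t\E-S:\nabla^2\chi\big)\,dx\\
&\quad+\int\chi\big(\Phi_t\E+S:\nabla^2\Phi-\e\Phi u_t^2
-2\e u_t\nabla u\cdot\nabla\Phi\big)\,dx .
\end{align*}
Here $\chi=F(|x-x_0|^2+2Nt)$ with $F'\le0\le F''$, so the first bracket is at most
$2F'(N\E-\operatorname{tr}S)\le0$. By completing the square in $u_t$, the second
bracket is at most
\begin{align*}
\Phi_t\E+S:\nabla^2\Phi+\e\frac{(\nabla u\cdot\nabla\Phi)^2}{\Phi}
=\frac{\Phi\,\xi}{2(t_0-t)}\le0 .
\end{align*}
\end{proof}

We say that a sequence of solutions $u_k$, with arbitrary parameters $\e_k$, has
\emph{unit density} if the domains exhaust $\R^N\times\R$ and
\begin{align*}
\limsup_{k\to\infty}\int_{B_M}\Phi_{X_0}\,d\mu^k_t\le\alpha
\qquad\text{for all }X_0=(x_0,t_0),\ t<t_0\text{ and }M>0 .
\end{align*}

\begin{lemma}\label{Transfer}
Let $u_k$ be solutions in $P_{R_k}$ satisfying \eqref{Gauss} with $\tau_k\to0$ in
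place of $\tau_0$, and let $\Lambda_k=\tau_k^{-1/3}$. If $X_k\in P_{\Lambda_k}$
and $0<\sigma_k\le\Lambda_k$, then the rescalings of $u_k$ by $\sigma_k$ at $X_k$
have unit density.
\end{lemma}

\begin{proof}
In the original coordinates it suffices to show that
$\int_{B_{C\Lambda_k}}\Phi_{Y_k}\,d\mu^k_{t_k}\le\alpha+o(1)$ whenever $C$ is
fixed, $Y_k=(y_k,s_k)\in P_{C\Lambda_k}$ and $-C\Lambda_k^2\le t_k<s_k$. Let
$r_k\ge\Lambda_k^3$ be the radius in \eqref{Gauss}. Apply Lemma \ref{Mono} on
$[-r_k^2,t_k]$ with centre $Y_k$ and $D=\Lambda_kr_k$. On this interval
$\chi\le1+o(1)$, and $\chi$ is supported in $B_{2D}\subset B_{r_k/\tau_k}$. At
time $t_k$ we have $\chi\ge1-o(1)$ on $B_{C\Lambda_k}$. At time $-r_k^2$ we have
$\log(\Phi_{Y_k}/\Phi_0)=O(\Lambda_k^2/r_k)=o(1)$ on $B_{2D}$. The bound therefore
follows from \eqref{Gauss}.
\end{proof}

\subsection{From area and height to Gaussian density}

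The next lemma serves only to reduce \eqref{Area} to \eqref{Gauss}.

\begin{lemma}\label{AreaToGauss}
For every $\tau\in(0,1)$ there is $\delta=\delta(n,\tau)>0$ with the following
property. If a solution in $P_R$, $R\ge4\tau^{-2}$, satisfies \eqref{Area} with
$\tau_0=\delta$, then it satisfies \eqref{Gauss} with $\tau_0=\tau$.
\end{lemma}

\begin{proof}
Suppose not. After rescaling to $R=1$, there is a sequence of solutions satisfying
\eqref{Area} with $\delta\to0$, such that
\begin{align}\label{NotGauss}
\int_{B_{1/2}}\Phi_0\,d\mu_t>(1+\tau)\alpha
\qquad\text{for }-\tfrac{\tau^2}{4}\le t\le-\tfrac{\tau^2}{16}.
\end{align}
A subsequence of $\E\,dx\,dt$ converges in $Q=B_1\times(-1,0)$ to a measure $\mu$
of mass at most $\alpha\omega_n$, supported in $\{x_N=0\}$. For
$0\le\varphi\in C_c^\infty(Q)$, \eqref{Stress} gives
\begin{align}\label{Weak}
\iint\big(\E\varphi_t-\e u_t^2\varphi\big)
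=\iint\e u_t\nabla u\cdot\nabla\varphi=\iint S:\nabla^2\varphi .
\end{align}
Hence $\e u_t^2$ is bounded in $L^1_{loc}$. Replacing $\varphi$ by $x_N^2\varphi$
gives $\iint\varphi S_{NN}\le C\iint_Q|x_N|\E\to0$. Since
$S_{NN}\ge\e\sum_{i\le n}u_i^2$, we have $\e u_i^2\to0$ in $L^1_{loc}$ for
$i\le n$. By the Cauchy--Schwarz inequality,
$\partial_i\E=\dv(\e u_i\nabla u)-\e u_tu_i$ tends to zero as a distribution. So
$\mu=\alpha\,d\hat x\,d\Theta(t)$ on $\{x_N=0\}$, for a measure $\Theta$ on
$(-1,0)$ of mass at most $1$.

If $\partial_N\varphi=0$ near $\{x_N=0\}$, then the middle term of \eqref{Weak}
tends to zero, and so $\int\varphi_t\,d\mu\ge0$. Thus $\Theta$ has a
non-increasing density, which is therefore at most $1/(1+t)$. Integrating
\eqref{NotGauss} in $t$ and passing to the limit gives
$1+\tau\le(1-\tau^2/4)^{-1}$, which is false.
\end{proof}

\section{The rigidity theorem}\label{sec_rigidity}

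In this section $u$ is as in Theorem \ref{Rigidity}, normalised so that $\e=1$ and
$t_*>0$. By Lemma \ref{Interior}, all derivatives of $z$ of positive order are
bounded. Let $\Gamma_s(x)=(4\pi s)^{-N/2}e^{-|x|^2/4s}$ be the heat kernel of
$\R^N$, and put
\begin{align*}
\av f_s(x,t)=\int\Gamma_s(x-y)f(y,t-s)\,dy,\qquad Gf=\int_0^\infty\av f_s\,ds .
\end{align*}
We have $\frac{d}{ds}\av f_s=-\av{\Box f}_s$ when $f$ has bounded derivatives. The
hypothesis of Theorem \ref{Rigidity} reads
\begin{align}\label{HeatBound}
\av\E_s\le\frac{\alpha}{\sqrt{4\pi s}},\qquad\alpha=\frac43 .
\end{align}

\subsection{A potential estimate}

Let $m=\frac34+\frac32u^2-\frac14u^4$. Since $|u|<1$,
\begin{align}\label{Weight}
m\ge\tfrac34\qquad\text{and}\qquad m-2|u|=\tfrac14(1-|u|)^3(3+|u|)\ge0 .
\end{align}
The next estimate therefore shows that the right hand side of \eqref{eqz} has a
finite heat potential.

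\begin{proposition}\label{Potential}
At every point, $G(mq)\le|z|+\frac43$.
\end{proposition}

\begin{proof}
Define $\psi$ by $\psi(0)=0$ and $\psi'=\frac12(3\tanh-\tanh^3)$. Then
$\phi=\psi(z)$ is a smoothing of $|z|$, with $0\le\phi\le|z|$, and
\begin{align*}
\psi'(z)=\tfrac12(3u-u^3),\qquad\psi''(z)=\tfrac32\rho^2,\qquad
1-\psi'(z)^2=\rho^2\big(1-\tfrac14u^2\big)\le2\E .
\end{align*}
Using \eqref{eqz} and $\rho^2(1-q)=\E-\frac12\rho^2q$, we find
\begin{align*}
\Box\phi&=(3u^2-u^4)q-\tfrac32\rho^2(1-q)=mq-\tfrac32\E,\\
1-|\nabla\phi|^2&=1-\psi'(z)^2(1-q)\le2\E+q .
\end{align*}
For $0<\lambda<\frac34$, the function $\Psi=e^{-\lambda\phi}\le1$ therefore
satisfies
\begin{align*}
(\Box+\lambda^2)\Psi
=\lambda\Psi\big(-\Box\phi+\lambda(1-|\nabla\phi|^2)\big)
\le\lambda\big(\tfrac32+2\lambda\big)\E-\lambda(m-\lambda)q\Psi .
\end{align*}
We insert this into the identity
$\Psi=\int_0^\infty e^{-\lambda^2s}\av{(\Box+\lambda^2)\Psi}_s\,ds$. By
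\eqref{HeatBound},
$\int_0^\infty e^{-\lambda^2s}\av\E_s\,ds\le\frac{\alpha}{2\lambda}=\frac{2}{3\lambda}$.
Hence
\begin{align*}
1-\lambda|z|\le\Psi\le1+\tfrac43\lambda
-\lambda\int_0^\infty e^{-\lambda^2s}\av{(m-\lambda)q\Psi}_s\,ds .
\end{align*}
The two terms equal to $1$ cancel; this is where the exact value of the density is
used. Divide by $\lambda$ and let $\lambda\downarrow0$, using monotone
convergence.
\end{proof}

\subsection{Splitting}

\begin{proof}[Proof of Theorem \ref{Rigidity}]
By \eqref{eqz}, $\av z_s=z-\int_0^s\av{2uq}_{s'}\,ds'$. By Proposition
\ref{Potential} and \eqref{Weight}, this converges as $s\to\infty$ to
\begin{align}\label{ell}
\ell=z-G(2uq),\qquad\text{and}\qquad|z-\ell|\le G(mq)\le|z|+\tfrac43 .
\end{align}
Equivalently, $\ell$ is the pointwise limit as $s\to\infty$ of the caloric
functions $\Gamma_{t+s}*z(\cdot,-s)$. Their initial data are $1$-Lipschitz, so
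their Hessians and time derivatives are $O((t+s)^{-1/2})$. Hence
$\ell=a\cdot x+c$ for a constant vector $a$ and a constant $c$.

Next we show that $|a|=1$. By the semigroup property, at the origin
\begin{align*}
\av{|z-\ell|}_s\le\int_s^\infty\av{mq}_{s'}\,ds'\to0\qquad\text{as }s\to\infty .
\end{align*}
Since $Gq$ is finite, also $\av q_{s_k}\to0$ for some $s_k\to\infty$. So the
average of $|z-\ell|+q$ over $B_{\sqrt{s_k}}\times\{-s_k\}$ tends to zero, and the
same is then true over suitable unit balls $B_1(y_k)\times\{-s_k\}$. As
$\nabla^2z$ is bounded, it follows that $\nabla z(y_k,-s_k)\to a$ and
$q(y_k,-s_k)\to0$. Thus $|a|=1$.

Finally, let $f=2\max\{-u,0\}\,q$, so that $z\ge\ell-Gf$. By \eqref{ell},
$\ell\le\frac43$ wherever $z\le0$. So $f$ is supported in the half-space
$\{\ell\le\frac43\}$. Fix $(x,t)$. Once $\ell(x+\sigma a)\ge\frac43$, the kernel
$\Gamma_s(x+\sigma a-y)$ decreases to zero as $\sigma\to\infty$, for every $y$ in
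this half-space. Since $Gf$ is finite, dominated convergence gives
$Gf(x+\sigma a,t)\to0$. Because $z$ is $1$-Lipschitz and $|a|=1$,
\begin{align*}
z(x,t)\ge z(x+\sigma a,t)-\sigma\ge\ell(x)-Gf(x+\sigma a,t)\longrightarrow\ell(x).
\end{align*}
The same argument for $-u$ gives $z\le\ell$. Hence $u=\tanh\ell$.
\end{proof}

\section{$C^{2,\theta}$ regularity of transition layers}\label{sec_reg}

Decreasing $b$ only strengthens Theorem \ref{Main}, so we assume $b\le\frac14$.
The \emph{layer} of a solution is $\Ly=\{|u|\le1-b\}$. For $X\in\Ly$ we define
$A(X)\ge0$ by
\begin{align}\label{DefA}
A(X)^2=\min_{|a|=1}\ \sup_Y\ \frac{T_a(Y)}{\e^2+\|Y-X\|^2},
\end{align}
where $Y$ ranges over the domain of $u$. We have $A\le\sqrt2/\e$. Like a
curvature, $A$ is multiplied by $\sigma$ when $u$ is rescaled by $\sigma$. By
\eqref{Tilt}, it controls both the oscillation of $\nabla z$ and the discrepancy.

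\subsection{The blow-up analysis}

\begin{proposition}\label{BlowUp}
Let $u_k$ be a sequence of unit density with $\e_k\to0$ and $(0,0)\in\Ly_k$.
Suppose that, for every $R$, we have $A_k\le4$ on $\Ly_k\cap P_R$ for large $k$.
After passing to a subsequence and rotating, the following hold.
\begin{enumerate}[(i)]
\item For every $R$ and all large $k$, $\nabla u_k\ne0$ on $\Ly_k\cap P_R$, and
each level set $\{u_k=s\}$ with $|s|\le1-b$ coincides in $P_R$ with the graph of a
function $h_k^s$. Moreover $\sup_s\|h_k^s\|_{C^{2,\theta}(\hat P_R)}\to0$.
\item $A_k(0,0)\to0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We mostly omit the index $k$. Points of $\Ly$ are taken in an arbitrary fixed
bounded set and $k$ is large; the constants do not depend on this set. For
$X\in\Ly$ let $a_X$ attain the minimum in \eqref{DefA}. Then
\begin{align}\label{Growth}
\rho\big(|\nabla z-a_X|^2+q\big)(Y)\le32\big(\e^2+\|Y-X\|^2\big)
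\qquad\text{for all }Y .
\end{align}
We apply Lemma \ref{Interior} to the rescaling of $u$ by $\e$ at $X$. Part (i)
bounds $\rho$ from below on $P_{2M\e}(X)$, so part (ii) applies with
$\kappa=C\e$. Thus the functions
\begin{align}\label{vw}
v_X(Y)=\frac{\nabla z(X+\e Y)-a_X}{\e},\qquad w_X(Y)=\frac{q(X+\e Y)}{\e^2}
\end{align}
are bounded in $C^j(P_M)$ by $C(n,b,j,M)$, for all $j$ and $M$.

\begin{claim}\label{Charts}
There is $r_0=r_0(n,b)>0$ with the following property. Let $X\in\Ly$, and choose
coordinates in which $X=0$ and $a_X=e_N$. In the cylinder
$Z=\{(\hat x,t)\in\hat P_{r_0},\ |x_N|<r_0\}$, each level set $\{u=s\}$ with
$|s|\le1-b$ is the graph of a function $h=h^s$ on $\hat P_{r_0}$. These functions
satisfy $|h^s-h^0|\le C\e$ and
\begin{align}\label{MCF}
h_t-\Big(\delta_{ij}-\frac{h_ih_j}{1+|\nabla h|^2}\Big)h_{ij}=O(\e),
\end{align}
and they are uniformly bounded in $C^{2,\theta'}(\hat P_{r_0/2})$ for every
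$\theta'<1$.
\end{claim}

\begin{proof}[Proof of Claim]
Let $\nu=\nabla z/|\nabla z|$. Since $\Box z=2uq/\e$ and
$\nabla^2z\,\nabla z=-\frac12\nabla q$,
\begin{align*}
f:=z_t-(I-\nu\otimes\nu):\nabla^2z
=\frac{2uq}{\e}-\frac{\nabla z\cdot\nabla q}{2|\nabla z|^2}.
\end{align*}
The bounds on \eqref{vw} give $|z_t|\le C$ and $|f|\le C\e$ on $\Ly$. Moreover,
\begin{align}\label{Lip}
|\nabla z(Y)-\nabla z(Y')|+|f(Y)-f(Y')|\le C\|Y-Y'\|\qquad\text{for }Y,Y'\in\Ly .
\end{align}
For $\|Y-Y'\|<\e$ this follows from the derivative bounds on $v_Y$ and $w_Y$. For
$\|Y-Y'\|\ge\e$ it follows from \eqref{Growth} and $|f|\le C\e$.

For small $r_0$, \eqref{Growth} gives $|\nabla z-e_N|\le\frac1{10}$ on
$\Ly\cap Z$. On a vertical segment of $Z$, the function $u$ can therefore cross a
level $|s|\le1-b$ only upwards, and so at most once. On the segment through $X$ it
crosses all these levels within distance $C\e$ of $X$. The implicit function
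theorem continues each level as a graph with $|\nabla h|\le\frac19$ and
$|h_t|\le C$. For small $r_0$ these bounds keep $|h|\le r_0/2$, so $h$ is defined
on all of $\hat P_{r_0}$. From $\partial_Nz\ge\frac9{10}$ we get
$|h^s-h^0|\le C\e$.

Differentiating $z(\hat x,h,t)=\text{const}$ shows that the left hand side of
\eqref{MCF} equals $-f/\partial_Nz$, and that its coefficients equal
$\delta_{ij}-\nu_i\nu_j$, all evaluated on the graph. By \eqref{Lip} these
functions of $(\hat x,t)$ are uniformly Lipschitz in the parabolic metric. The
linear Schauder estimate gives the $C^{2,\theta'}$ bound.
\end{proof}

Pass to a subsequence along which $\Ly_k$ converges, locally in the Hausdorff
sense, to a closed set $\Sigma$ containing the origin. By Claim \ref{Charts} with
$\theta'>\theta$, the time slices $\Sigma_t$ form a smooth, properly embedded mean
curvature flow. Each level set converges to it locally as a single graph in
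$C^{2,\theta}$, uniformly in $s$. As $r_0$ is fixed, $\Sigma_t\neq\emptyset$ for
all $t$.

\begin{claim}\label{Plane}
The flow $\Sigma$ is a static hyperplane. In particular, (i) holds.
\end{claim}

\begin{proof}[Proof of Claim]
Write $\Sigma$ locally as the graph of $h=\lim h_k^0$, with upward unit normal
$\nu$. By the bounds on \eqref{vw}, the rescalings of $u_k$ by $\e_k$ at
$(\hat x,h_k^0(\hat x,t),t)$ converge smoothly to $\pm\tanh(\nu\cdot y)$. Hence,
along any vertical segment centred at $(\hat x,h(\hat x,t),t)$,
\begin{align*}
\liminf_{k\to\infty}\int\E_k\,dx_N\ge\frac{\alpha}{\nu_N}=\alpha\sqrt{1+|\nabla h|^2}.
\end{align*}
Fatou's lemma, a partition of unity and the unit density assumption now give
\begin{align}\label{LimitDensity}
\int_{\Sigma_t}\Phi_{X_0}\,d\mathcal H^n\le1\qquad\text{for all }X_0\text{ and }t<t_0 .
\end{align}
In particular $\Sigma$ has bounded area ratios. For such flows Huisken's formula
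\cite{Huisken,Ecker} states that the integral in \eqref{LimitDensity} is
non-increasing in $t$, and that it is constant only if $\Sigma\cap\{t<t_0\}$ is
invariant under parabolic dilations about $X_0$. If $X_0\in\Sigma$, the integral
tends to $1$ as $t\uparrow t_0$, so it is constant. Thus $\Sigma\cap\{t<t_0\}$
equals its tangent flow at the smooth point $X_0$, which is a static hyperplane.
Since $t_0$ is arbitrary, the claim follows.
\end{proof}

\begin{claim}\label{Small}
For every $R$, both $|\nabla^2z|$ and $q/\e^2$ tend to zero uniformly on
$\Ly\cap P_R$.
\end{claim}

\begin{proof}[Proof of Claim]
Take any $X_k\in\Ly_k\cap P_R$. Along a subsequence, $a_{X_k}\to a$, the functions
\eqref{vw} converge locally smoothly to limits $v$ and $w$, and
$u_k(X_k+\e_kY)\to\bar u=\tanh(a\cdot y+c)$. We have to show that $\nabla v=0$ and
$w=0$.

The symmetric matrix $\nabla v$ is the limit of $\nabla^2z(X_k+\e_kY)$. The
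identity $\nabla^2z\,\nabla z=-\frac12\nabla q$ gives $(\nabla v)a=0$, so $v$ is
constant in the direction $a$. The tangential part of $\nabla^2z$ is $|\nabla z|$
times the second fundamental form of the level set, and on $\Ly$ this tends to
zero by (i). So $\nabla v=0$ on the hyperplane $\{\bar u=0\}$, and hence
everywhere.

Now divide \eqref{eqp} for the rescaled solutions by $\e_k^2$ and pass to the
limit. The function $p=(1-\bar u^2)w\ge0$ satisfies $\Box p+(2+2\bar u^2)p=0$, and
$p\le32(1+\|Y\|^2)$ by \eqref{Growth}. So $e^{2t}p$ is a subsolution of the heat
equation with at most quadratic growth in space. In the notation of section
\ref{sec_rigidity}, this gives $p\le e^{-2s}\av p_s$, which tends to zero as
$s\to\infty$.
\end{proof}

It remains to prove (ii). Let $a=\nu(0,0)$, fix $\delta>0$, and put
$R=\sqrt{2/\delta}$. For $Y\in\Ly\cap P_R$, let $Y'$ be the point of the level set
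through the origin that lies vertically above or below $Y$. The segment from $Y$
to $Y'$ lies in $\Ly$ and has length at most $C\e$. So $|\nu(Y)-\nu(Y')|=o(\e)$ by
Claim \ref{Small}. The $C^{2,\theta}$ norm of $h$ controls the parabolic Lipschitz
constant of $\nabla h$, so $|\nu(Y')-a|\le o(1)\|Y\|$ by (i). Since
$|\nabla z-\nu|\le q=o(\e^2)$, we conclude from \eqref{Tilt} that
$T_a\le o(1)(\e^2+\|Y\|^2)$ on $\Ly\cap P_R$. For large $k$, therefore,
\begin{align}\label{Barrier}
T_a\le B:=\delta\big((2N+2)\e^2+|y|^2+|t|\big)
\end{align}
on $\Ly\cap P_R$. Outside $P_R$, \eqref{Barrier} holds because
$T_a\le2=\delta R^2$.

If \eqref{Barrier} failed somewhere, then $T_a-B$ would have a positive maximum at
a point of $P_R\setminus\Ly$. There $|u|>\frac34$, so $6u^2-2>1$, and \eqref{eqT}
gives
\begin{align*}
\Box T_a\le-\e^{-2}T_a<-(2N+2)\delta<\Box B,
\end{align*}
where time derivatives are taken from the left. This is impossible at a maximum.
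So \eqref{Barrier} holds everywhere, and $A_k(0,0)^2\le(2N+2)\delta$ for large
$k$. As $\delta$ was arbitrary, (ii) follows.
\end{proof}

\subsection{Proof of the regularity theorem}

\begin{proof}[Proof of Theorem \ref{Main}]
Condition \eqref{Gauss} becomes stronger as $\tau_0$ decreases. By Lemma
\ref{AreaToGauss} it is therefore enough to prove the theorem under \eqref{Gauss}.
Suppose it fails. Then there are counterexamples $u_k$ with $\e_k\to0$ and
$\tau_k\to0$. By Lemma \ref{Interior}, $|u_k|<1$. Let $\Lambda_k$ be as in Lemma
\ref{Transfer}.

We first show that
\begin{align}\label{Micro}
\e_kA_k(X_k)\to0\qquad\text{whenever }X_k\in\Ly_k\cap P_{\Lambda_k}.
\end{align}
Rescale $u_k$ by $\e_k$ at $X_k$. By Lemmas \ref{Interior} and \ref{Transfer},
every subsequence has a further subsequence converging locally smoothly to a
solution that satisfies the hypotheses of Theorem \ref{Rigidity}. The limit is
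therefore $\tanh(a\cdot x+c)$, so the tilts $T_a$ of the rescalings tend to zero
locally uniformly. As $T_a\le2$, we get $\sup_YT_a(Y)/(1+\|Y\|^2)\to0$. This
proves \eqref{Micro}.

Next consider the finite numbers
\begin{align*}
K_k=\sup_{X\in\Ly_k\cap P_{\Lambda_k}}\big(\Lambda_k-\|X\|\big)A_k(X),
\end{align*}
and suppose that $K_k\to\infty$ along a subsequence. Choose $X_k$ with
$d_kA_k(X_k)\ge K_k/2$, where $d_k=\Lambda_k-\|X_k\|$. Then $A_k\le4A_k(X_k)$ on
$\Ly_k\cap P_{d_k/2}(X_k)$. Rescale $u_k$ at $X_k$ by $\sigma_k=1/A_k(X_k)$, which
is at most $\Lambda_k$ for large $k$. The new sequence has unit density by Lemma
\ref{Transfer}, and its parameters tend to zero by \eqref{Micro}. It satisfies
$A\le4$ on the layer in $P_{K_k/4}$, and $A(0,0)=1$. This contradicts Proposition
\ref{BlowUp}(ii).

So $K_k$ is bounded, and $A_k\le2K_k/\Lambda_k\to0$ on
$\Ly_k\cap P_{\Lambda_k/2}$. Proposition \ref{BlowUp}(i) now applies to the
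sequence $u_k$ itself. It shows that infinitely many $u_k$ satisfy the conclusion
of the theorem, which is a contradiction.
\end{proof}

\section{Appendix}

The following example is not used above. It shows that \eqref{Printed} cannot
replace the density hypothesis of Theorem \ref{Main}, whatever the constants.

\begin{proposition}\label{Example}
For all $R,\tau_0>0$ and all sufficiently small $\e$, there is a solution in $P_R$
that satisfies $\xi\le0$ and \eqref{Printed}, and has $u(0,0)=0$ and
$\nabla u(0,0)=0$.
\end{proposition}

\begin{proof}
For $d\ge0$, let $U_d(y,t)$ be the bounded solution of \eqref{AC} in one space
variable, with $\e=1$, that equals $\tanh(|y|-d)$ at time $-R^2/\e^2$. The Cauchy
problem preserves the inequality $|\nabla z|\le1$ \cite[Section 4]{Ilmanen}, so
$\xi\le0$ (approximate $|y|$ by smooth $1$-Lipschitz functions). By the maximum
principle, $U_d$ is even, non-decreasing in $|y|$, and at least $\tanh(|y|-d)$.
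Its energy $J(t)=\int\E\,dy$ is non-increasing, so $J\le2\alpha$.

The value $U_d(0,0)$ is continuous in $d$, is positive for $d=0$, and tends to
$-1$ as $d\to\infty$. Fix $d$ such that $U=U_d$ has $U(0,0)=0$. Then $U_y(0,0)=0$,
and $U\ge0$ for $t\ge0$. For these times,
\begin{align*}
D(t):=-\frac{d}{dt}\int\tfrac12(1-U)^2\,dy
=\int\big(U_y^2+2U(1+U)(1-U)^2\big)\,dy\ge cJ(t),
\end{align*}
with an absolute constant $c>0$. Indeed, if $U(0,t)\ge\frac12$, then the integrand
is at least $\E$. Otherwise
$\int_{1/2}^1(1-s^2)\,ds\le\int(1-U^2)|U_y|\,dy\le(2JD)^{1/2}$, and we use
$J\le2\alpha$. It follows that
\begin{align*}
c\int_0^\infty J\,dt\le\int\tfrac12(1-U(y,0))^2\,dy\le J(0)\le2\alpha .
\end{align*}
Now let $u(x,t)=U(x_N/\e,t/\e^2)$. Then $\mu_t(B_R)\le\omega_nR^nJ(t/\e^2)$, so
the left hand side of \eqref{Printed} is at most
$\alpha\omega_n\big(1+\e^2/(cR^2)\big)$.
\end{proof}

\end{document}
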